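\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\sn}{{\rm sn}_{\kappa}}

\begin{document}

\begin{center}
\textbf{\Large Sharp Bounds on the R-axion Decay Constant in Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

In $N=1$ supergravity with zero cosmological constant the R-axion decay constant is known to obey $f_a^2\geq\frac43M_P^2$, provided that a certain model dependent term is positive. We determine what happens without this assumption. We show that a) $2m_{3/2}M_P^2\leq f_a(|F|+m_{3/2}\tau)$, where $\tau$ is an explicit function of the distance to an R-symmetric point and of an upper bound on the curvature; b) on a complete, simply connected field space of non-positive curvature the axion circle has radius at least $\frac12(\sqrt7-\sqrt3)M_P$, whatever the charges; and c) both bounds are optimal among metastable Minkowski vacua, the first for every curvature bound above the no-scale value. The second needs no exact symmetry, and it has an analog for discrete R-symmetries. We also give a model with canonical kinetic terms whose absolute minimum has zero energy and arbitrarily small $f_a$.

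\section{Introduction}

A theory which breaks supersymmetry (SUSY) with the help of an R-symmetry can be given a vanishing cosmological constant (CC) in two ways. One is to add a constant to the superpotential, which breaks the symmetry explicitly and makes the R-axion massive \cite{BPR}. The other is to keep the symmetry and let $\langle W\rangle$ arise spontaneously \cite{CHH,Pallis}. The second option has returned to attention because the R-axion might then be the QCD axion \cite{UY,Unwin}.

The basic question about this option is how small the decay constant $f_a$ can be. In global SUSY, Dine, Festuccia and Komargodski proved that $2|W|\leq f_a|F|$ \cite{DFK}. De Alwis \cite{deAlwis} repeated the argument in supergravity (SUGRA) and found an extra term, $\sum_iq_i\phi^iK_i$. Assuming it to be positive, and tuning the CC to zero, he obtained
\begin{equation}
f_a^2\geq\tfrac43M_P^2,\label{old}
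\end{equation}
and he argued that $f_a\gtrsim M_P$ should hold generically. Recently Unwin \cite{Unwin} built an effective theory with a shift symmetry in which the extra term cancels the original one and $f_a\ll M_P$. Thus the existing inequality gives no lower bound on $f_a$ unless the extra term is under control.

Here we control this term by means of the geometry of field space, and find the best constants. In section \ref{sec:identity} we review the earlier arguments. In section \ref{sec:bound} we derive a Kaehler invariant bound, eq.~\eqref{main}, which allows R-charges of either sign, D-terms and any vacuum energy. In section \ref{sec:winding} we drop the symmetry altogether. An isoperimetric inequality bounds the length of any loop around which $W$ winds, eq.~\eqref{radius}, and also the barrier between vacua related by a discrete R-symmetry, eq.~\eqref{barrier}. In section \ref{sec:models} we show that \eqref{old} fails by arbitrarily large factors on open sets of models. We then construct metastable vacua which come arbitrarily close to the new bounds on the decay constant.

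\section{Global and local R-symmetry identities\label{sec:identity}}

We work with the two derivative action,\footnote{We set $M_P=1$ unless it is displayed. Lengths, areas and sectional curvatures refer to the metric $ds^2=K_{i\bar j}d\phi^id\bar\phi^{\bar j}$. As in \cite{deAlwis,DFK} the axion kinetic term is $-f_a^2(\partial a)^2$, with $W\rightarrow e^{2ia}W$.} and take $K$ to be smooth and $W$ holomorphic on the region considered. Put $G=K+\ln|W|^2$, $F_i=e^{K/2}D_iW$ and $m_{3/2}=e^{K/2}|W|$. The potential is
\begin{equation}
V=|F|^2-3m_{3/2}^2+V_D=e^G(G_iG^i-3)+V_D,\qquad V_D\geq0.\label{V}
\end{equation}
In section \ref{sec:models} we will need its derivatives in the absence of gauge fields \cite{deAlwis,Covi}. At a point with $V=0$,
\begin{equation}
V_i=e^G(G_i+G^j\nabla_iG_j).\label{dV}
\end{equation}
If the point is also stationary, then
\begin{align}
V_{i\bar j}&=e^G(K_{i\bar j}+\nabla_iG_l\nabla_{\bar j}G^l-R_{i\bar jl\bar m}G^lG^{\bar m}),\label{Vmixed}\\
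V_{ij}&=e^G(2\nabla_iG_j+G^l\nabla_i\nabla_jG_l).\label{Vholo}
\end{align}

An R-symmetry is generated by a holomorphic Killing vector $k$ which leaves $K$ invariant and satisfies $k^iW_i=2iW$. For a linear realization $k^i=iq_i\phi^i$ (no sum). The decay constant is $f_a=|k|$, evaluated at the vacuum. If gauge symmetries are broken, the physical axion is generated by the combination of $k$ and the gauge generators which is orthogonal to the gauge orbit at the vacuum. For gauge invariant $K$ and $W$ this is again an R-symmetry, and we take $k$ to be this combination.

In global SUSY the Cauchy-Schwarz inequality applied to $k^iW_i=2iW$ gives the bound of \cite{DFK}. In SUGRA the corresponding steps are \cite{deAlwis}
\begin{equation}
k^iD_iW=iPW,\qquad P\equiv2-ik^iK_i,\label{P}
\end{equation}
and
\begin{equation}
|P|\,m_{3/2}\leq f_a|F|.\label{CS}
\end{equation}
Here $P$ is the Killing potential. It is real because $K$ is invariant, and for a linear realization $P=2+\sum_iq_i\phi^iK_i$. If $P\geq2$, $V=0$ and $m_{3/2}\neq0$, one gets \eqref{old}.

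The separate terms of $P$ depend on the Kaehler frame, but $P=-ik^iG_i$ does not. In particular, if $k$ vanishes at some point $o$, then $P(o)=2$ is an invariant statement of the R-charge of $W$. From $\partial_{\bar j}P=-iK_{i\bar j}k^i$ we also have, along any curve,
\begin{equation}
|dP|\leq2|k|\,ds.\label{dP}
\end{equation}

The condition $P\geq2$ does hold if all $q_i\geq0$. Along the curve $e^{q_it}\phi^i$ one has $dP/dt=2|k|^2$, and $P\rightarrow2$ as $t\rightarrow-\infty$, provided that $K$ is regular up to the end point. For canonical $K$, however, such charges never give a SUSY breaking Minkowski vacuum. Fields with $q_i>2$ cannot appear in the power series for $W$, so we may reassign them charge zero. With $\sigma=\sum_iq_i|\phi^i|^2$ we then have $|k|^2\leq2\sigma$. Wherever $W\neq0$, \eqref{CS} gives
\[
|F|^2\geq\frac{(2+\sigma)^2}{2\sigma}m_{3/2}^2\geq4m_{3/2}^2,
\]
so that $V\geq m_{3/2}^2$. The examples of \cite{CHH,Pallis} with linear $W$ escape this by having a curved metric. With a canonical metric negative charges are unavoidable, and we need a bound which allows for them.

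\section{R-axion bound\label{sec:bound}}

\subsection{General field space}

Let $p$ be the vacuum, with $f_a\neq0$. We make one assumption.
\begin{quote}
(A) The point $p$ is joined to a zero $o$ of $k$ by a geodesic of length $r$. Along it, the sectional curvature of the plane spanned by the tangent vector and $k$ is at most $\kappa$. If $\kappa>0$, then $\sqrt\kappa\,r<\pi$.
\end{quote}
For a linear realization $o$ may be taken to be the origin. Let $\sn(t)$ be the solution of $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$. It is positive on $(0,r]$. Define
\begin{equation}
\tau_\kappa(r)\equiv\frac{2}{\sn(r)}\int_0^r\sn(t)\,dt=
\begin{cases}
\frac{2}{\sqrt\kappa}\tan\frac{\sqrt\kappa\,r}{2}, & \kappa>0,\\
r, & \kappa=0,\\
\frac{2}{\sqrt{-\kappa}}\tanh\frac{\sqrt{-\kappa}\,r}{2}, & \kappa<0.
\end{cases}\label{tau}
\end{equation}

By \eqref{dP}, $P$ can move far from 2 only if $|k|$ is large somewhere on the way, or if the way is long. We limit $|k|$ by the Rauch comparison argument.\footnote{Gromov \cite{Gromov} used an estimate of this type to obtain bounded primitives of the Kaehler form in negative curvature.} Parametrize the geodesic by arc length $t$, starting at $o$. A Killing vector restricts to a Jacobi field $J(t)$, and its inner product with the tangent vector is constant. Since $J(0)=0$, $J$ is orthogonal to the geodesic. Since $J(r)\neq0$, we have $J'(0)\neq0$, so $y=|J|$ is positive for small $t>0$. As long as $y>0$ the Jacobi equation gives
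\[
y''=\frac{|J'|^2-y'^2}{y}-{\cal K}y\geq-\kappa y,
\]
where ${\cal K}$ is the sectional curvature in (A) and we have used $|y'|\leq|J'|$.

It follows that $y'\,\sn-y\,\sn'$ is non-decreasing. It vanishes at $t=0$, so $y/\sn$ is non-decreasing as well. In particular $y$ cannot return to zero, and
\begin{equation}
|J'(0)|\leq\frac{y(t)}{\sn(t)}\leq\frac{f_a}{\sn(r)},\qquad0<t\leq r.\label{rauch}
\end{equation}
Integrating \eqref{dP} from $o$ to $p$ now gives
\begin{equation}
|P(p)-2|\leq f_a\,\tau_\kappa(r).\label{Pbound}
\end{equation}
We combine this with \eqref{CS} and restore $M_P$. \emph{Every vacuum satisfying (A) obeys}
\begin{equation}
2m_{3/2}M_P^2\leq f_a\left(|F|+m_{3/2}\,\tau_\kappa(r)\right).\label{main}
\end{equation}
Every quantity here is Kaehler invariant. For $M_P\rightarrow\infty$ with $W$, $K$ and the fields fixed, the last term drops out and we recover $2|W|\leq f_a|F|$.

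Suppose now that $m_{3/2}\neq0$ and $V\leq0$. Then \eqref{V} gives $|F|^2\leq3m_{3/2}^2M_P^2-V_D$, and hence
\begin{equation}
f_a\geq\frac{2M_P^2}{\sqrt{3M_P^2-V_D/m_{3/2}^2}+\tau_\kappa(r)}\geq\frac{2M_P^2}{\sqrt3M_P+\tau_\kappa(r)}.\label{mink}
\end{equation}
This replaces \eqref{old}, to which it reduces for $\tau_\kappa(r)\ll M_P$. A D-term uplift only makes the bound stronger.

\subsection{Special cases}

We keep $m_{3/2}\neq0$ and $V\leq0$. Three cases are worth spelling out.
\begin{enumerate}
\item If $\kappa<0$ the distance can be eliminated, since $\tau_\kappa<2/\sqrt{-\kappa}$. For the no-scale value $\kappa=-4/3$ we get $f_a>M_P/\sqrt3$, however far the vacuum is from $o$.

\item Let field space be a Cartan-Hadamard manifold, i.e.\ complete and simply connected with non-positive sectional curvature. This includes canonical $K$ and all Hermitian symmetric spaces of non-compact type. Assume that $k$ has a zero. For a compact $U(1)$ this is automatic, by Cartan's fixed point theorem \cite{BH}.

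Take $o$ to be the zero nearest to $p$. The eigenvalues of $\nabla_jk^i$ at $o$ are $i$ times the R-charges. Let $q_*$ be the smallest non-zero $|q_i|$. The zeros of $k$ form a submanifold with tangent space $\ker\nabla k$, and the shortest geodesic to $p$ leaves it orthogonally. Thus $|J'(0)|\geq q_*$, and \eqref{rauch} with $\kappa=0$ gives $r\leq f_a/q_*$. Then \eqref{mink} becomes $2\leq\sqrt3f_a+f_a^2/q_*$, or
\begin{equation}
f_a\geq\frac{q_*}{2}\left(\sqrt{3+8/q_*}-\sqrt3\right)M_P.\label{charge}
\end{equation}
For integer charges this implies $f_a\geq\frac12(\sqrt{11}-\sqrt3)M_P$. For even charges it implies $f_a\geq(\sqrt7-\sqrt3)M_P$.

\item If $k$ has no zero, there need be no bound. This is the situation in \cite{Unwin}, where $W=W_*e^{2T}$, the symmetry shifts ${\rm Im}\,T$, and $K$ contains the term $-2(T+\bar T)$. A Kaehler transformation removes this term and makes $W$ constant, so the R-charge of $W$ depends on the frame. Eq.~\eqref{mink} constrains any completion of such a model in which the R-symmetry is restored. If (A) holds there with $\kappa=0$, then $f_a=10^{11}\,$GeV requires $r>4\times10^7M_P$.
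\end{enumerate}

\section{Approximate and discrete R-symmetries\label{sec:winding}}

\subsection{Winding of the superpotential}

Exact continuous global symmetries are not expected in quantum gravity, so it is useful to have a bound which does not rely on a Killing vector. What remains of an R-axion after a small explicit breaking is a closed valley in the potential, around which the phase of $W$ turns.

Let $\gamma$ be any closed, piecewise smooth curve on which $W\neq0$. Let $n$ be the winding number of $W$ around it, and write its length as $2\pi f$.\footnote{In this section lengths are measured in the scalar manifold, before any quotient by the gauge group.} The integer $n$ is unchanged by single valued Kaehler transformations. For the orbit of an exact R-symmetry, $a$ has period $\pi n$ for some integer $n\geq1$, which is the winding number. In that case
\begin{equation}
f=\tfrac12nf_a\label{ffa}
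\end{equation}
is the radius of the axion circle.

The Kaehler connection \cite{WB} is ${\cal A}={\rm Im}(K_id\phi^i)$. It satisfies $d{\cal A}=2\omega$, where $\omega=\frac i2K_{i\bar j}d\phi^i\wedge d\bar\phi^{\bar j}$. Since ${\rm Im}(G_id\phi^i)=d\arg W+{\cal A}$, for any oriented surface $\Sigma$ bounded by $\gamma$ we have
\[
\oint_\gamma{\rm Im}(G_id\phi^i)=2\pi n+2\int_\Sigma\omega.
\]
Suppose that $V\leq v\,m_{3/2}^2$ at each point of $\gamma$, for some constant $v$. Then $G_iG^i\leq3+v$ by \eqref{V}, so the left side is at most $2\pi f\sqrt{3+v}$ in absolute value. On an orthonormal pair of vectors $|\omega|\leq1$, so the last integral is bounded by the area of $\Sigma$. Thus, with no assumption about symmetry or curvature,
\begin{equation}
|n|\leq\sqrt{3+v}\,f+\frac{{\rm Area}(\Sigma)}{\pi}.\label{area}
\end{equation}
For $v=0$ and $f\ll M_P$, this says that every surface spanning the loop has area at least about $\pi|n|M_P^2$.

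To estimate the area we use Reshetnyak's majorization theorem \cite{Resh}. Let a closed curve of length $2\pi f$, with $\kappa f^2<1$, lie in a complete CAT($\kappa$) space.\footnote{This is a geodesic space whose triangles (of perimeter less than $2\pi/\sqrt\kappa$ if $\kappa>0$) are no fatter than those with the same sides in the simply connected surface of constant curvature $\kappa$. A Cartan-Hadamard manifold with sectional curvature at most $\kappa\leq0$ is CAT($\kappa$), as is any convex subset of it \cite{BH}.} The theorem gives a convex region in the surface of constant curvature $\kappa$, and a map of this region into the space which does not increase distances. The map takes the boundary onto the curve, preserving arc length.

The area $A$ of this region obeys the isoperimetric inequality $(2\pi f)^2\geq4\pi A-\kappa A^2$ \cite{Oss}. If $\kappa>0$ the region lies in a hemisphere, so that $A\leq2\pi/\kappa$. Its image is a Lipschitz disc of area at most $A$, to which Stokes' theorem applies. Solving for $A$ and using \eqref{area}, we find
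\begin{equation}
|n|\leq\sqrt{3+v}\,f+\frac{2f^2}{1+\sqrt{1-\kappa f^2}}.\label{iso}
\end{equation}
The case $\kappa=v=0$ gives the following. \emph{On a Cartan-Hadamard field space, any loop on which $V\leq0$ and around which $W$ winds $n\neq0$ times has}
\begin{equation}
f\geq\frac{\sqrt{3+4|n|}-\sqrt3}{2}M_P\geq\frac{\sqrt7-\sqrt3}{2}M_P\simeq0.457\,M_P.\label{radius}
\end{equation}
In particular this applies to the axion circle of every SUSY breaking Minkowski vacuum with a compact $U(1)_R$, whatever the charges, the superpotential and the number of fields.

One can also use \eqref{area} without knowing the curvature. Suppose that the eigenvalues of $K_{i\bar j}$ lie between 1 and $C$ on a convex coordinate domain containing $\gamma$. Applying the theorem to the Euclidean metric gives a disc whose true area is at most $C\pi f^2$, and so $|n|\leq\sqrt{3+v}\,f+Cf^2$. Higher dimension terms in $K$ therefore cannot give $f\ll M_P$ with $V\leq0$ unless they change the metric by a factor of order $M_P^2/f^2$.

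\subsection{Discrete R-symmetries}

Now let field space be Cartan-Hadamard, and let $\Gamma$ be a holomorphic map of it with
\[
\Gamma^N=1,\qquad K\circ\Gamma=K,\qquad W\circ\Gamma=e^{2\pi iw/N}W,\qquad0<|w|\leq N/2.
\]
Let $p$ be a Minkowski vacuum with gravitino mass $m\neq0$. The tension of the domain wall between $p$ and $\Gamma p$ was estimated in \cite{DTY}. We can give an exact bound on the barrier. Take any path from $p$ to $\Gamma p$, write its length as $2\pi f/N$, and let $V_{\max}\geq0$ be the largest value of $V$ on it. The path may cross zeros of $W$. We assume $f^2\leq|w|$.

With $t$ the arc length, define
\[
z(t)=e^{K/2}W\exp\Big(i\int_0^t{\cal A}\Big).
\]
Up to a phase $\dot z$ equals $F_i\dot\phi^i$, so \eqref{V} gives $|\dot z|^2\leq V_{\max}+3|z|^2$. Project the curve $z(t)$ radially onto the disc $|z|\leq m$. Where $|z|>m$ this multiplies the speed by at most $m/|z|$. The projected curve therefore has squared speed at most $V_{\max}+3m^2$, and it has the same end points.

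The $N$ images of the path form a loop of length $2\pi f$, which bounds a disc of area at most $\pi f^2$. Since ${\cal A}$ is invariant under $\Gamma$, its integral along the path is at most $2\pi f^2/N$ in absolute value. The end points of $z(t)$ thus have modulus $m$ and a relative phase within $2\pi f^2/N$ of $2\pi w/N$. Their separation is at least $2m\sin[\pi(|w|-f^2)/N]$. Comparing this with the length of the projected curve, we obtain
\begin{equation}
V_{\max}\geq m^2\left\{\left[\frac{N}{\pi f}\sin\frac{\pi(|w|-f^2)}{N}\right]^2-3\right\}.\label{barrier}
\end{equation}
For $N\rightarrow\infty$ and $V_{\max}\rightarrow0$ this reproduces \eqref{radius}. Using $\sin x\geq2x/\pi$ on $[0,\pi/2]$, we get for $f\leq M_P$
\[
V_{\max}\geq m^2M_P^2\left[\frac{4}{\pi^2}\left(\frac{M_P}{f}-\frac{f}{M_P}\right)^2-3\right].
\]
This does not depend on $N$. A discrete R-symmetry of high order therefore cannot produce a nearly flat valley with $f\ll M_P$ joining its degenerate vacua. Light axions whose valleys do not join these vacua are not restricted.

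\section{Models near the bound\label{sec:models}}

\subsection{An absolutely stable vacuum with small $f_a$}

Supersymmetric points with $P=0$ and $W\neq0$ were noticed in \cite{AKO,BKRS}. Multiplying the superpotentials of two sectors is a known way of uplifting a supersymmetric point \cite{AS}. Combining these ideas, we take
\begin{equation}
K=|X|^2+|Y|^2+|S|^2,\qquad W=\mu X(1-\beta XY^n)(S+B),\qquad B=2-\sqrt3,\label{model}
\end{equation}
with R-charges $(2,-2/n,0)$ for $(X,Y,S)$. Then $G=G^{(1)}(X,Y)+G^{(2)}(S)$, where $G^{(2)}$ is that of the Polonyi model. Writing $S+B=e^{\alpha+i\chi}$ we have
\[
|G_S|^2=4\cosh^2\alpha-4B\cosh\alpha\cos\chi+B^2\geq(2-B)^2=3.
\]
The minimum is at $\alpha=\chi=0$ and is non-degenerate. Hence $V\geq0$ everywhere.

With $\lambda=\beta XY^n/(1-\beta XY^n)$ we have
\[
XG_X=|X|^2+1-\lambda,\qquad YG_Y=|Y|^2-n\lambda.
\]
Both vanish at $X=x>0$, $Y=y>0$ if
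\[
y^2=n(1+x^2),\qquad\beta xy^n=\frac{1+x^2}{2+x^2}.
\]
Every $x>0$ is obtained for some $\beta$. This point, with $S=1-B$, has $V=0$ and $m_{3/2}\neq0$. It is an absolute minimum, and
\begin{equation}
f_a^2=4x^2+\frac{4(1+x^2)}{n}.\label{small}
\end{equation}
Already for $n=4$ and $x^2<1/15$ this lies below \eqref{old}. For $x=1/n$ and large $n$ we have $f_a\simeq2/\sqrt n\rightarrow0$, and the ratio of $f_a$ to the bound \eqref{charge} tends to one. The price is the distance $r\simeq\sqrt n$ required by \eqref{mink}.

The result does not depend on the product form of $W$. Put $\Theta=2\lambda(1+\lambda)$, with $\lambda=1+x^2$. The Hessian of $G^{(1)}$ has the entry $\Theta$ in the direction $\arg(XY^n)$, and in the directions $(\ln|X|,\ln|Y|)$ it has the block
\[
\begin{pmatrix}4x^2-\Theta & -n\Theta\\ -n\Theta & 4y^2-n^2\Theta\end{pmatrix}.
\]
There is no mixing between the two. The determinant of the block is $16x^2y^2-4\Theta(y^2+n^2x^2)$, which is negative because $\Theta>4x^2$. So the kernel of this Hessian is just the axion direction.

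At a critical point of $G^{(1)}$, the Hessian of $|G_X|^2+|G_Y|^2$ is non-negative and has the same kernel. All scalars other than the axion are therefore massive. By the implicit function theorem a local minimum survives any small R-symmetric change of $K$ and $W$. Its energy can be reset to zero by adjusting $B$, since $\partial V/\partial B=-2\sqrt3\,e^G\neq0$. Apart from the usual tuning of the CC, small $f_a$ thus occurs on an open set of models.

\subsection{Optimality of the constants}

We now construct vacua which approach \eqref{mink}, \eqref{charge} and \eqref{radius}. Let $\kappa>-4/3$. This is the natural range, since if all holomorphic sectional curvatures are at most $-4/3$, the mean squared sGoldstino mass in an F-term Minkowski vacuum cannot be positive \cite{deAlwis,Covi}.

The method is to fix $K$ and choose the derivatives of $W$ at one point, as in \cite{Covi}. A symmetry restricts these derivatives and can obstruct stability \cite{BS}, so we first identify the restrictions. Differentiating $k^iG_i=iP$ gives
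\[
k^i\nabla_jG_i+G_i\nabla_jk^i=-K_{j\bar l}\bar k^{\bar l}.
\]
Contracting with $G^j$ and using \eqref{dV}, we find at any point with $V=0$
\begin{equation}
k^iV_i=e^G\left(2iP-G^jG_i\nabla_jk^i\right).\label{kV}
\end{equation}
The value $g_i$ of $G_i$ at a Minkowski vacuum must therefore satisfy
\begin{equation}
g_ig^i=3,\qquad k^ig_i=iP,\qquad g^jg_i\nabla_jk^i=2iP.\label{conditions}
\end{equation}
The last equation is the ungauged form of the familiar relation between F-terms and D-terms \cite{GRS}. We will solve \eqref{conditions} and then show that nothing more is needed.

Take three chiral fields and no gauge fields, with
\begin{equation}
K=|X|^2+\frac4\kappa\ln\left(1+\frac\kappa4|Y|^2\right)+|Z|^2,\qquad(q_X,q_Y,q_Z)=(2,-b,Q),\label{Kmodel}
\end{equation}
where $b>0$ is rational. For $\kappa=0$ the middle term means $|Y|^2$. The $Y$ factor has curvature $\kappa$, with $R_{Y\bar YY\bar Y}=-\frac\kappa2K_{Y\bar Y}^2$.

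Let $p$ be the point with $X=x>0$, $Z=0$, and $Y>0$ at distance $\rho$ from $Y=0$. Write $s=\sn(\rho)$, $c=\sn'(\rho)$ and $\tau=\tau_\kappa(\rho)$. Then $Y=\tau$ and $YK_Y=s\tau$. In the unit frame along $(X,Y,Z)$ we have
\[
k=i(2x,-bs,0),\qquad\nabla_jk^i=i\,{\rm diag}(2,-bc,Q),\qquad P=2+2x^2-bs\tau.
\]
We choose $\rho$ with $c+2s/\sqrt3\neq0$, which excludes at most one value. We choose $b$ with
\begin{equation}
bs(\sqrt3+\tau)>2.\label{b}
\end{equation}
For $g=\sqrt3\,(0,-\cos\vartheta,\sin\vartheta)$ the conditions \eqref{conditions} become
\begin{equation}
x^2=\tfrac12bs\left(\tau+\sqrt3\cos\vartheta\right)-1,\qquad
Q=\frac{b\cos\vartheta\,(c\cos\vartheta+2s/\sqrt3)}{\sin^2\vartheta}.\label{solution}
\end{equation}
By \eqref{b}, $x^2$ is positive for small $\vartheta$. The charge $Q$ is continuous in $\vartheta$ and diverges as $\vartheta\rightarrow0$. There are thus arbitrarily small $\vartheta>0$ for which $Q$ is a positive integer multiple of $b$ or a negative even integer, according to its sign. We use only such values.

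Let $u^1$ be an R-invariant monomial of positive degree in $X$ and $Y$, which exists because $b$ is rational. Let $u^2=ZY^{Q/b}$ if $Q>0$, and $u^2=ZX^{|Q|/2}$ if $Q<0$. At $p$ the differentials $du^A$ form a basis of the covectors which annihilate $k$. We take
\begin{equation}
W=X\,\Pi(u^1,u^2),\label{Wmodel}
\end{equation}
with $\Pi$ a cubic polynomial. The value of $h=\ln\Pi$ at $p$ and its derivatives $h_A$, $h_{AB}$, $h_{ABC}$ can be prescribed freely. The value only sets $m_{3/2}$. The vector $\hat g^A=g^i\partial_iu^A$ is non-zero, because $\sin\vartheta\neq0$. Hence $h_{AB}\hat g^B$ can be any covector, and $h_{ABC}\hat g^C$ any symmetric matrix. We fix the derivatives in three steps.

First, $G_i=K_i+\partial_i\ln X+h_A\partial_iu^A$. By the second condition in \eqref{conditions}, the covector $g_i-K_i-\partial_i\ln X$ annihilates $k$. So we can choose $h_A$ to make $G_i=g_i$. The first condition then gives $V(p)=0$.

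Second, by \eqref{kV} and the third condition, $V_i$ annihilates $k$ for any $h_{AB}$. The contribution of $h_{AB}$ to \eqref{dV} is $e^Gh_{AB}\hat g^B\partial_iu^A$, so we can choose it to make $V_i=0$. Then $G^l\nabla_iG_l=-G_i$, and the Cauchy-Schwarz inequality gives $|\xi^i\nabla_iG_l|^2\geq|g_i\xi^i|^2/3$ for any vector $\xi$. From \eqref{Vmixed},
\[
e^{-G}V_{i\bar j}\xi^i\bar\xi^{\bar j}\geq|\xi|^2+\tfrac13|g_i\xi^i|^2+\tfrac32\kappa\cos^2\vartheta\,|\xi^Y|^2.
\]
As $\vartheta\rightarrow0$ the right side tends to $|\xi^X|^2+(2+\frac32\kappa)|\xi^Y|^2+|\xi^Z|^2$. Since $\kappa>-4/3$, $V_{i\bar j}$ is positive definite for small $\vartheta$.

Third, let $E$ be the space of vectors $\xi$ with $V_{i\bar j}\xi^i\bar k^{\bar j}=0$. It is complementary to $k$, so the $du^A$ are coordinates on it. The coefficients $h_{ABC}$ do not affect the previous steps, and they contribute $e^Gh_{ABC}\hat g^C\partial_iu^A\partial_ju^B$ to \eqref{Vholo}. We choose them so that $V_{ij}$ vanishes on $E\times E$. The other entries are fixed by the symmetry, since differentiating $k^jV_j+\bar k^{\bar j}V_{\bar j}=0$ at $p$ gives $V_{ij}k^j=-V_{i\bar j}\bar k^{\bar j}$.

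For $\delta\phi=\zeta k+\xi$, with $\zeta$ complex and $\xi\in E$, the potential to second order is now
\begin{equation}
\delta V=2({\rm Im}\,\zeta)^2\,V_{i\bar j}k^i\bar k^{\bar j}+V_{i\bar j}\xi^i\bar\xi^{\bar j}.\label{hessian}
\end{equation}
Thus $p$ is a Minkowski vacuum in which every scalar except the R-axion has positive squared mass. Its decay constant and its distance from the origin are given by
\[
f_a^2=b^2s^2+4x^2,\qquad r^2=\rho^2+x^2.
\]

Let \eqref{b} approach equality, taking $\vartheta$ small enough at each stage. By \eqref{solution} $x\rightarrow0$, and so
\[
r\rightarrow\rho,\qquad f_a\rightarrow\frac{2}{\sqrt3+\tau_\kappa(\rho)}.
\]
It remains to check (A). For $\kappa\geq0$ all sectional curvatures of \eqref{Kmodel} are at most $\kappa$. For $\kappa<0$, the plane in (A) tends to the $Y$ plane uniformly along the geodesic as $x\rightarrow0$, so its curvature tends to $\kappa$. It is then enough to start from a slightly smaller curvature in \eqref{Kmodel}. Likewise we may start from $\rho$ slightly below any prescribed distance.

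We conclude that \emph{for every $\kappa>-4/3$ and every $r$ allowed in (A), the right side of \eqref{mink} is the infimum of $f_a$ over metastable SUSY breaking Minkowski vacua which satisfy (A) with distance at most $r$.}

Finally, take $\kappa=0$ and $b=2/n$, with $n$ a positive integer. Then $K$ is canonical, $Q$ is a positive multiple of $2/n$, $q_*=2/n$, and $W$ winds $n$ times around the orbit. Condition \eqref{b} reads $\rho(\rho+\sqrt3)>n$. As $\rho$ decreases to the limiting value, \eqref{ffa} gives
\[
f=\tfrac12nf_a\rightarrow\tfrac12\left(\sqrt{3+4n}-\sqrt3\right).
\]
Thus \emph{the first inequality in \eqref{radius} is optimal for every $n$, and \eqref{charge} is optimal for every $q_*=2/n$, even with canonical $K$ and polynomial $W$.}

\section{Conclusions}

The term which obstructs the global SUSY argument in SUGRA is the change in the Killing potential between an R-symmetric point and the vacuum, or equivalently the Kaehler flux through the axion circle. Bounding it geometrically gives \eqref{main} and \eqref{radius}, with no assumption about its sign. The decay constant $f_a$, normalized so that $W$ has charge two, can be arbitrarily small even at an absolute minimum. On a Cartan-Hadamard space the quantity which must be Planckian is the radius of the axion circle, and its infimum is exactly $\frac12(\sqrt7-\sqrt3)M_P$. This conclusion needs only the winding of $W$, and for discrete R-symmetries it becomes a lower bound on the barrier between vacua.

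These results concern the two derivative action. The models which approach the bounds at fixed $n$ have one very large R-charge and specially chosen couplings, so stronger bounds may hold when the charges are limited. We have not constrained the anomaly coefficients which relate $f_a$ to the couplings of the axion to gauge fields.

\begin{thebibliography}{99}

\bibitem{BPR} J.~Bagger, E.~Poppitz and L.~Randall, ``The R axion from dynamical supersymmetry breaking,'' Nucl.\ Phys.\ B426 (1994) 3, hep-ph/9405345.

\bibitem{CHH} M.~Claudson, L.~J.~Hall and I.~Hinchliffe, ``Tuning the cosmological constant in $N=1$ supergravity with an R symmetry,'' Phys.\ Lett.\ B130 (1983) 260.

\bibitem{Pallis} C.~Pallis, ``Gravity-mediated SUSY breaking, R symmetry and hyperbolic Kaehler geometry,'' arXiv:1812.10284.

\bibitem{UY} J.~Unwin and T.~Yildirim, ``A QCD R-axion,'' arXiv:2407.17557.

\bibitem{Unwin} J.~Unwin, ``An intermediate scale R-axion \& the QCD axion,'' arXiv:2607.06375.

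\bibitem{DFK} M.~Dine, G.~Festuccia and Z.~Komargodski, ``A bound on the superpotential,'' JHEP 03 (2010) 011, arXiv:0910.2527.

\bibitem{deAlwis} S.~P.~de Alwis, ``A local evaluation of global issues in SUSY breaking,'' arXiv:1211.3913.

\bibitem{Covi} L.~Covi, M.~Gomez-Reino, C.~Gross, J.~Louis, G.~A.~Palma and C.~A.~Scrucca, ``de Sitter vacua in no-scale supergravities and Calabi-Yau string models,'' arXiv:0804.1073; L.~Covi, M.~Gomez-Reino, C.~Gross, G.~A.~Palma and C.~A.~Scrucca, ``Constructing de Sitter vacua in no-scale string models without uplifting,'' arXiv:0812.3864.

\bibitem{Gromov} M.~Gromov, ``K\"ahler hyperbolicity and $L_2$-Hodge theory,'' J.\ Diff.\ Geom.\ 33 (1991) 263.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer (1999), Part II.

\bibitem{WB} E.~Witten and J.~Bagger, ``Quantization of Newton's constant in certain supergravity theories,'' Phys.\ Lett.\ B115 (1982) 202.

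\bibitem{Resh} Yu.~G.~Reshetnyak, ``Inextensible mappings in a space of curvature no greater than $K$,'' Siberian Math.\ J.\ 9 (1968) 683.

\bibitem{Oss} R.~Osserman, ``The isoperimetric inequality,'' Bull.\ Amer.\ Math.\ Soc.\ 84 (1978) 1182.

\bibitem{DTY} M.~Dine, F.~Takahashi and T.~T.~Yanagida, ``Discrete R symmetries and domain walls,'' arXiv:1005.3613.

\bibitem{AKO} H.~Abe, T.~Kobayashi and Y.~Omura, ``R-symmetry, supersymmetry breaking and metastable vacua in global and local supersymmetric theories,'' arXiv:0708.3148.

\bibitem{BKRS} F.~Br\"ummer, R.~Kappl, M.~Ratz and K.~Schmidt-Hoberg, ``Approximate R-symmetries and the mu term,'' arXiv:1003.0084.

\bibitem{AS} A.~Ach\'ucarro and K.~Sousa, ``F-term uplifting and moduli stabilization consistent with K\"ahler invariance,'' arXiv:0712.3460.

\bibitem{BS} L.~Brizi and C.~A.~Scrucca, ``The lightest scalar in theories with broken supersymmetry,'' arXiv:1107.1596.

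\bibitem{GRS} M.~Gomez-Reino and C.~A.~Scrucca, ``Metastable supergravity vacua with F and D supersymmetry breaking,'' arXiv:0706.2785.

\end{thebibliography}

\end{document}
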